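# Total variation distance between product distributions in deterministic time Õ(qn + 1/ε)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that approximates the total variation distance between two product distributions on $[q]^n$, to relative error $\varepsilon$, in time $(qn+1/\varepsilon)\log^{O(1)}(1/\varepsilon)$. For $\varepsilon\ge(qn)^{-1/9}$ its running time is $O(qn)$, which is optimal. For fixed $q$, the best previous bounds were $O(n/\varepsilon^2)$ with randomness and, up to logarithms, $n^2/\varepsilon$ without. We also obtain a deterministic algorithm for Markov chains whose running time is linear in their length.

## 1. Introduction

Let $P=\bigotimes_{j=1}^nP_j$ and $Q=\bigotimes_{j=1}^nQ_j$ be distributions on $[q]^n$, given by their marginals, and let $\Delta=d_{\rm TV}(P,Q)$. Computing $\Delta$ exactly is #P-hard [3]. The following running times are known for relative error $\varepsilon$, where $\delta$ is the failure probability.

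| Authors | Type | Time |
|---|---|---|
| Feng, Guo, Jerrum, Wang [6] | randomised | $O(qn^2\varepsilon^{-2}\log\frac1\delta)$ |
| Feng, Liu, Liu [7] | deterministic | $O(qn^2\varepsilon^{-1}\log q\,\log\frac n{\varepsilon\Delta})$ |
| Anand, Benford, Guo [1] | randomised | $O(qn\,\varepsilon^{-2}\log\frac1\delta)$ |
| Anand, Benford, Guo [1] | randomised | $O(qn\log q+n\varepsilon^{-2}\log q\,\log\frac1\delta)$ |

Anand, Benford and Guo also prove that $\Omega(qn)$ time is necessary, even with randomness.

### Results

Throughout, $\tilde O$ hides a fixed power of $\log(1/\varepsilon)$. It hides no dependence on $n$, $q$ or $\Delta$.

**Theorem 1.** Given product distributions $P,Q$ on $[q]^n$ and $0<\varepsilon\le1/2$, a deterministic algorithm computes $\hat\Delta$ with $|\hat\Delta-\Delta|\le\varepsilon\Delta$ in time
$$O(qn)+\tilde O\big(\min\{n,\varepsilon^{-7}\}\cdot\min\{q,\varepsilon^{-1}\}+\varepsilon^{-1}\big).\tag{1}$$
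In particular, the time is always $\tilde O(qn+1/\varepsilon)$, and it is $O(qn)$ when $\varepsilon\ge(qn)^{-1/9}$.

Thus linear time needs no randomness, and the input size and the accuracy contribute additively to the cost. For example, when $q=2$ and $\varepsilon=1/n$, every bound in the table is at least cubic in $n$, whereas (1) is near-linear.

The bound (1) is $O(qn)+\tilde O(n/\varepsilon)$, so it is never worse than any of the randomised bounds. It also improves on [7] unless $qn^2$ is itself polylogarithmic in $1/\varepsilon$.

Our second result does not require independence. For distributions $P,Q$ on a finite set, define
$$H(t)=\sum_{\omega:\,P(\omega)Q(\omega)>0}P(\omega)^{(1+it)/2}\,Q(\omega)^{(1-it)/2}.$$

**Theorem 2.** Let $P\ne Q$ be distributions on a finite set, let $0<\varepsilon\le1/2$, and put $\Lambda=\log\frac2{\varepsilon\Delta}$. Then $\Delta$ can be approximated to relative error $\varepsilon$:

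- deterministically, with $O(\varepsilon^{-1}\Lambda\log\frac1\varepsilon)$ evaluations of $H$;
- with probability at least $3/4$, with $O(\varepsilon^{-2/3}\Lambda\log^{1/3}\frac1\varepsilon)$ evaluations of $H$.

The additional work is constant per evaluation.

For two $n$-step Markov chains on $[q]$, matrix–vector products evaluate $H(t)$ in time $O(q^2n)$. This gives deterministic time $\tilde O(q^2n\Lambda/\varepsilon)$, whereas the Markov chain algorithm of [7] is quadratic in $n$. Variable elimination likewise gives a deterministic scheme for Bayesian networks on a common graph of bounded moral treewidth, for which [4] gives a randomised one.

### Model

We count real arithmetic operations at unit cost, as in [1, 6]. As in [14], elementary functions also have unit cost. We take integer parts only of numbers of size $\varepsilon^{-O(1)}$.

Section 7 shows that the improvement does not depend on these extra operations. With only $+,-,\times,\div$ and comparisons, the problem of Theorem 1 can be solved in time $(qn+1/\varepsilon)\log^{O(1)}(n/\varepsilon)$. We do not analyse bit complexity or optimise logarithmic factors.

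### Method and credit

We express $\Delta$ as an integral of the characteristic function of a sum of independent variables. On each dyadic range of frequencies, $1/\varepsilon$ values of this function suffice. The difficulty is to avoid spending time $qn$ on each value.

We split each variable into a bulk and a tail. The bulks are narrow enough to be convolved by FFT, and the tails are replaced by Poisson jumps. This replacement may be inaccurate at frequencies where many variables resonate. An anti-concentration estimate shows that such frequencies are just rare enough. This argument, in Section 5, is the main new ingredient.

The other ingredients have precedents:

- The integral formula is the spectral representation of the kernel $\min(p,q)$; see [16].
- Fourier methods for log-likelihood ratios are used in privacy accounting [8, 12, 17] and for the TV distance between spin systems [14].
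- Our normalisation is Klass's $K$-function [11]. A related constant-factor formula for $\Delta$ appears in [2].
- Compound Poisson approximation is classical; see [13].
- Lemma 6 is a Fourier version of Kesten's inequality [10], proved by a level-set argument in the style of Halász [9].
- Lemma 5 is a nonuniform FFT [5] using the regularised sinc kernel [15].

**Notation.** We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. We write $\mathbb E[X;B]$ for $\mathbb E[X\mathbf 1_B]$, and a prime denotes an independent copy. For complex $X$, $\operatorname{Var}X=\mathbb E|X-\mathbb EX|^2$. Random variables are given as lists of atoms and probabilities.

## 2. Reduction to a sum of independent variables

On the common support of $P$ and $Q$, put
$$w=\sqrt{PQ},\qquad x=\tfrac12\ln(P/Q),\qquad A=\sum_\omega w(\omega).$$
Since $\min(P,Q)=we^{-|x|}$ and $|P-Q|/2=w\sinh|x|$,
$$\Delta=1-A+\sum_\omega w\,(1-e^{-|x|}),\qquad\sum_\omega w\,|x|\le\Delta.\tag{2}$$
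These relations hold for arbitrary $P$ and $Q$.

For products, $A=\prod_jA_j$, where $A_j=\sum_c\sqrt{P_j(c)Q_j(c)}$. If $A=0$, then $\Delta=1$. Otherwise let the $X_j$ be independent, with $X_j$ taking the value $\frac12\ln(P_j(c)/Q_j(c))$ with probability $\sqrt{P_j(c)Q_j(c)}/A_j$. For $S=\sum_jX_j$, (2) reads
$$\Delta=1-A+A\,\mathbb E(1-e^{-|S|}),\qquad A\,\mathbb E|S|\le\Delta.$$
Theorem 1 therefore follows from the next statement.

**Theorem 3.** Let $S$ be a sum of $n$ independent real random variables $X_j$, each with at most $q$ atoms. Then $\mathbb E(1-e^{-|S|})$ can be computed deterministically, to additive error $\varepsilon\,\mathbb E|S|$, in time (1).

In Sections 3–5 we assume that $\varepsilon=2^{-L}$ for a sufficiently large integer $L$, and we achieve error $O(L^4\varepsilon)\,\mathbb E|S|$. Decreasing $\varepsilon$ by a polylogarithmic factor then proves Theorem 3.

## 3. Linear-time preprocessing

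Let $\theta(y)=\min(y^2,|y|)$. This function increases with $|y|$ and satisfies
$$\theta(ay)\le\max(|a|,a^2)\,\theta(y),\qquad\theta(y+z)\le4\theta(y)+4\theta(z).$$

**Lemma 4** (cf. [11]). Let the $Y_j$ be independent with mean zero, and let $V=\sum_j\mathbb E\theta(Y_j)$. Then $\mathbb E|\sum_jY_j|\le\sqrt V+2V$. If $V=1$, then $\mathbb E|\sum_jY_j|\gtrsim1$.

*Proof.* For the upper bound, split each $Y_j$ according to whether $|Y_j|\le1$, and centre both parts. The sum of the small parts has variance at most $V$. The sum of the large parts has $L^1$ norm at most $2V$.

Now let $V=1$, and put $g(\lambda)=\sum_j\mathbb E(1-e^{-\lambda Y_j^2})$. For $0\le\lambda\le1$ we have $g(\lambda)\le1$, so
$$1-\mathbb Ee^{-\lambda\sum_jY_j^2}\ge1-e^{-g(\lambda)}\ge g(\lambda)/2.$$
The Marcinkiewicz–Zygmund inequality states that $\mathbb E|\sum_jY_j|\gtrsim\mathbb E(\sum_jY_j^2)^{1/2}$. Since $\sqrt u$ is a constant multiple of $\int_0^\infty(1-e^{-\lambda u})\lambda^{-3/2}d\lambda$, we obtain
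$$\mathbb E\Big|\sum_jY_j\Big|\gtrsim\int_0^1g(\lambda)\lambda^{-3/2}d\lambda\ge\sum_j\mathbb E\int_0^{\min(1,Y_j^{-2})}\frac{Y_j^2}{2\sqrt\lambda}\,d\lambda=V.\qquad\square$$

### Step 1: normalise

If all the $X_j$ are constant, the problem is trivial. Otherwise let $K>0$ solve
$$\sum_j\mathbb E\,\theta\big((X_j-\mathbb EX_j)/K\big)=1.$$
The left side is continuous and strictly decreasing in $K$. A centred atom $y$ of probability $p$ contributes $py^2/K^2$ if $|y|\le K$, and $p|y|/K$ otherwise.

To find $K$, evaluate the left side at the median absolute value of the undecided atoms. This decides which formula applies to at least half of them. Absorb these atoms into two running sums and repeat, finishing with a quadratic equation. With linear-time selection, this takes time $O(qn)$.

Put $\sigma=\max(K,|\mathbb ES|)$. Lemma 4 gives $K\lesssim\mathbb E|S-\mathbb ES|$, so $\sigma\lesssim\mathbb E|S|$. Define
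$$Y_j=\frac{X_j-\mathbb EX_j}\sigma,\qquad\mu=\frac{\mathbb ES}\sigma,\qquad f(y)=\frac{1-e^{-\sigma|y|}}\sigma.$$
Then $|\mu|\le1$ and $\sum_j\mathbb E\theta(Y_j)\le1$. The function $f$ is 1-Lipschitz, with $f(0)=0$. It suffices to compute
$$F=\mathbb Ef\Big(\mu+\sum_jY_j\Big)$$
to additive error $O(L^4\varepsilon)$. We now modify $\mu$ and the $Y_j$, keeping their names.

### Step 2: remove large atoms

Call $Y_j$ *large* if $|Y_j|>1/\varepsilon$. We have
$$\sum_j\Pr(Y_j\text{ large})\le\varepsilon,\qquad\sum_j\mathbb E[|Y_j|;Y_j\text{ large}]\le1.$$
Replace large values by zero, one variable at a time. When treating $Y_j$, let $R$ be $\mu$ plus the current sum of the other variables. It is independent of $Y_j$, and Lemma 4 gives $\mathbb E|R|\le1+3+1=5$. Also,
$$|f(R+Y_j)-f(R)-f(Y_j)|\le2|R|.$$
Hence the total decrease in $F$ is within $10\varepsilon$ of $\sum_j\mathbb E[f(Y_j);Y_j\text{ large}]$. We compute this correction and add it to the final answer.

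Recentre the variables, moving their means into $\mu$. These means have total absolute value at most 1. So now $|\mu|\le2$, $|Y_j|\le2/\varepsilon$ and $\sum_j\mathbb E\theta(Y_j)\le8$.

### Step 3: round

Let $\gamma=\varepsilon^7$, and let $\Gamma$ consist of the points $\pm\gamma(1+\varepsilon)^k$, $k\ge0$, in $[-4/\varepsilon,4/\varepsilon]$. Then $|\Gamma|\lesssim L/\varepsilon$.

Split each atom $y$ with $|y|\ge\gamma$ between its two neighbours in $\Gamma$, preserving its mean. The changes $\xi_j$ are independent, have mean zero, and satisfy $|\xi_j|\le\varepsilon|Y_j|$. Applying Lemma 4 to the $\xi_j/\varepsilon$ shows that $F$ changes by $O(\varepsilon)$. Writing $v_j=\mathbb E\theta(Y_j)$, we now have
$$\mathbb EY_j=0,\qquad|Y_j|\le4/\varepsilon,\qquad\sum_jv_j\le32,\qquad\sum_j\mathbb EY_j^2\lesssim1/\varepsilon.\tag{3}$$

Call $j$ *heavy* if $v_j>\varepsilon^7$, and *light* otherwise. There are $O(\varepsilon^{-7})$ heavy indices.

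For each heavy $j$, replace the atoms in $(-\gamma,\gamma)$ by one atom at their conditional mean. These changes are independent and have mean zero and total variance $O(\varepsilon^{-7}\gamma^2)$, so $F$ changes by $O(\varepsilon)$. The bounds (3) remain valid, and each heavy $j$ still has $v_j\ge\varepsilon^7/2$.

If a heavy list is longer than $|\Gamma|$, merge its equal atoms using an array. The heavy lists then have total length
$$N\lesssim\min\{n,\varepsilon^{-7}\}\cdot\min\{q,L/\varepsilon\}.\tag{4}$$

### Step 4: merge the light variables

Let $\varphi_j(t)=\mathbb Ee^{itY_j}$ and
$$z_j(t)=1-\varphi_j(t)=\mathbb E(1+itY_j-e^{itY_j}).$$
We have $\operatorname{Re}z_j\ge0$. For $|t|\le1/\varepsilon$ we also have $|z_j|\le2\mathbb E\theta(tY_j)\le2\varepsilon^{-2}v_j$. Using
$$|e^{-z}-1+z|\le|z|^2/2\qquad(\operatorname{Re}z\ge0)\tag{5}$$
and telescoping, we get
$$\Big|\prod_{\rm light}\varphi_j-\exp\Big(-\sum_{\rm light}z_j\Big)\Big|\lesssim\varepsilon^{-4}\sum_{\rm light}v_j^2\lesssim\varepsilon^3.$$

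For atoms with $|y|<\gamma$, replace $1+ity-e^{ity}$ by $t^2y^2/2$. This changes the exponent by at most $|t|^3\gamma\sum_j\mathbb EY_j^2\lesssim\varepsilon^3$. Collecting terms gives
$$\Big|\prod_{\rm light}\varphi_j(t)-e^{-Z(t)}\Big|\lesssim\varepsilon^3\quad(|t|\le1/\varepsilon),\qquad Z(t)=at^2+\sum_{y\in\Gamma}a_y(1+ity-e^{ity}).\tag{6}$$
The coefficients are nonnegative, so $\operatorname{Re}Z\ge0$. By (3), $a\lesssim1/\varepsilon$ and $\sum_ya_y\lesssim\gamma^{-2}/\varepsilon$.

Steps 1–4 take time $O(qn+L/\varepsilon)$.

## 4. Quadrature and fast evaluation

### Quadrature

Let $Y=\mu+\sum_jY_j$ and $\varphi(t)=\mathbb Ee^{itY}$. By (3) and Lemma 4, $\mathbb E|Y|\lesssim1$ and $\mathbb EY^2\lesssim1/\varepsilon$. The Fourier transform of the Cauchy density gives
$$F=\frac2\pi\int_0^\infty\frac{1-\operatorname{Re}\varphi(t)}{\sigma^2+t^2}\,dt.\tag{7}$$
The integrand is at most $\min(\mathbb EY^2/2,\,2/t^2)$. The ranges $t\le\varepsilon^2$ and $t>1/\varepsilon$ therefore contribute $O(\varepsilon)$.

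Divide the remaining range into $3L$ blocks $(T/2,T]$, with $T=2\varepsilon^2,4\varepsilon^2,\dots,1/\varepsilon$. For each block define
$$\eta=\varepsilon T\in[2\varepsilon^3,1],\qquad\mathcal T=\{\eta,2\eta,\dots,T\},\qquad\|u\|_T=\varepsilon\sum_{t\in\mathcal T}|u(t)|.$$
Thus $\|u\|_T$ is the average of $|u|$ over the $1/\varepsilon$ points of $\mathcal T$.

Since $|\varphi'|\lesssim1$ and $|1-\varphi(t)|\lesssim t$, the integrand in (7) has derivative $O(t^{-2})$. Its Riemann sum on $\mathcal T\cap(T/2,T]$ therefore has error $O(\varepsilon)$. Replacing $\varphi$ by an approximation $\hat\varphi$ changes this sum by $O(\|\varphi-\hat\varphi\|_T/T)$. It remains to solve the following task for each $T$.

> **Task.** In time $\tilde O(N+1/\varepsilon)$, compute $\hat\varphi$ on $\mathcal T$ with $\|\varphi-\hat\varphi\|_T\lesssim L^3\eta$.

### Fast evaluation

**Lemma 5.** Suppose that all list lengths, atoms and coefficients below, and the integers $m,M\ge1$, are bounded by $\varepsilon^{-O(1)}$ in absolute value. The following can be evaluated at every $t\in\mathcal T$ with error at most $\varepsilon^4$.

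(a) A sum $\sum_{k=1}^ra_ke^{itx_k}$ with real $x_k$, in time $\tilde O(r+1/\varepsilon)$.

(b) A product of the characteristic functions of $m$ distributions, having $r$ atoms in total and each supported in an interval of length $O(M/T)$, in time $\tilde O(r+mM+1/\varepsilon)$.

*Proof.* Let $D$ be a sufficiently large multiple of $L$, and let $\xi$ be a centred Gaussian of variance $1/D$. Put
$$\chi(u)=\Pr(|u-\xi|\le\pi),\qquad\kappa(y)=\frac1{2\pi}\int_{\mathbb R}\chi(u)e^{iyu}du=\frac{\sin\pi y}{\pi y}\,e^{-y^2/(2D)}.$$
Comparing Fourier coefficients gives
$$\sum_{k\in\mathbb Z}\kappa(y-k)e^{iku}=\sum_{l\in\mathbb Z}\chi(u+2\pi l)\,e^{iy(u+2\pi l)}.$$
Since $\sum_l\chi(u+2\pi l)=1$, this function has modulus at most 1. For $|u|\le1$ it differs from $e^{iyu}$ by at most $2(1-\chi(u))\le4e^{-2D}$. Omitting terms with $|y-k|>2D$ costs a further $O(e^{-2D})$.

Take $u=\pi t/(4T)$ and $y=4Tx/\pi$. We have approximated $e^{itx}$ on $[0,T]$ by a Laurent polynomial in $z=e^{iu}$, with $O(D)$ consecutive exponents near $y$. For $t\in\mathcal T$, the number $z$ is an $(8/\varepsilon)$-th root of unity.

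For (a), form the required linear combination of these polynomials, reduce exponents modulo $8/\varepsilon$, and apply one FFT.

For (b), each factor becomes a Laurent polynomial whose exponents lie in an interval of length $O(M+D)$. Its modulus on the unit circle is at most $1+O(e^{-2D})$. Multiply the factors in a balanced tree using FFT, and evaluate the result as in (a). The error is $O(me^{-2D})$. $\square$

## 5. The product of the heavy variables

Fix $T$. In this section $j$ ranges over the heavy indices.

### 5.1 Cells and classes

Let $s_j$ be a median of $Y_j$. Its *cells* are the intervals
$$s_j+\big[(k-\tfrac12)/T,\ (k+\tfrac12)/T\big),\qquad k\in\mathbb Z.$$
The *window of radius $M$* is the union of the cells with $|k|\le M$. The *core* is the smallest window of probability at least $1/2$.

Let $I_j$ be a most probable cell in the core, and define
$$\alpha_j=\Pr(Y_j\in I_j),\qquad c_j=\mathbb E[Y_j\mid Y_j\in I_j],\qquad d_j=\mathbb E\min\{1,T^2(Y_j-s_j)^2\}.$$
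All of these can be computed by sorting, in total time $\tilde O(N)$.

Each of $v_j,\alpha_j,d_j$ lies between $\varepsilon^{O(1)}$ and 32. Indeed, $v_j\ge\varepsilon^7/2$. Next, $\alpha_j\gtrsim\varepsilon/L$, because $Y_j$ has $O(L/\varepsilon)$ atoms. Finally, $|Y_j-s_j|\le8/\varepsilon$ and $\mathbb E(Y_j-s_j)^2\ge v_j$ give $d_j\ge\min(T^2,\varepsilon^2/64)\,v_j$.

Partition the indices into $O(L^3)$ *classes*, within each of which all three parameters vary by a factor of at most two. Fix a class $\mathcal C$ of size $m$, and let $\alpha,d$ be its smallest values of $\alpha_j,d_j$. By (3), $v_j\lesssim1/m$ for $j\in\mathcal C$. We will approximate
$$\Phi=\prod_{j\in\mathcal C}\varphi_j.$$

Let $C_0$ be a large absolute constant. If $m\le C_0L$, evaluate each factor using Lemma 5(a) and multiply. In Sections 5.2 and 5.3, assume $m>C_0L$.

### 5.2 Resonant frequencies are rare

Define nonnegative functions $\rho_j$ and $G$ by
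$$\rho_j(t)^2=1-|\varphi_j(t)|^2=\operatorname{Var}e^{itY_j}=\tfrac12\mathbb E\big|e^{it(Y_j-Y_j')}-1\big|^2,\qquad G^2=\sum_{j\in\mathcal C}\rho_j^2.$$
The function $G$ is continuous and even, with $G(0)=0$ and $G\le\sqrt m$. The last expression for $\rho_j$ and Minkowski's inequality give
$$G(s+t)\le G(s)+G(t).$$

**Lemma 6.** $\displaystyle\big\|e^{-G^2/8}\big\|_T\lesssim\frac\alpha{\sqrt{md}}$.

*Proof.* We write $|U|$ for the Lebesgue measure of a set $U$.

*(i) The maximum $G^*=\max_{[0,T]}G$ satisfies $G^*\gtrsim\sqrt{md}$.* Because $s_j$ is a median,
$$\Pr\big(|Y_j-Y_j'|\ge|Y_j-s_j|\ \big|\ Y_j\big)\ge1/2.\tag{8}$$
Together with $1-(\sin y)/y\gtrsim\min(1,y^2)$, this gives
$$\frac1T\int_0^T\rho_j(t)^2dt\gtrsim\mathbb E\min\{1,T^2(Y_j-Y_j')^2\}\ge d_j/2.$$
Summing over $j\in\mathcal C$ proves the claim.

*(ii) The set $U^*=\{t\in[0,2T]:G(t)\le\sqrt m/4\}$ has measure $O(\alpha T)$.* Let $h_j(t)=\mathbb E[e^{itY_j};Y_j\in\text{core}]$. Every cell in the core has probability at most $2\alpha$, so
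$$\int_0^{2T}|h_j|^2dt\lesssim\int_{\mathbb R}|h_j|^2e^{-t^2/(2T^2)}dt=\sqrt{2\pi}\,T\,\mathbb E\big[e^{-T^2(Y_j-Y_j')^2/2};\,Y_j,Y_j'\in\text{core}\big]\lesssim\alpha T.$$
On the other hand, $|h_j|\ge|\varphi_j|-\frac12\ge\frac12-\rho_j^2$. On $U^*$, the average of $|h_j|$ over $\mathcal C$ is therefore at least $7/16$, and the average of $|h_j|^2$ is at least $(7/16)^2$. Integrating over $U^*$ proves the claim.

*(iii) For $0<x\le\sqrt m/4$, the set $U_x=\{t\in[0,T]:G(t)\le x\}$ has measure $O(\alpha Tx/G^*)$.* If $x>G^*/4$, this follows from (ii).

Otherwise consider the integers $k\ge0$ with $(3k+1)x\le G^*/4$. There are at least $G^*/(16x)$ of them. For each, use continuity to choose $t_k\in[0,T]$ with $G(t_k)=3kx$. By subadditivity, the values of $G$ on $U_x+t_k$ lie in $[(3k-1)x,(3k+1)x]$. These translates are therefore pairwise disjoint subsets of $U^*$, and the claim follows from (ii).

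*(iv) Integration.* By (i) and (iii),
$$\frac1T\int_0^Te^{-G^2/16}dt=\frac1T\int_0^\infty|U_x|\,\frac x8\,e^{-x^2/16}dx\lesssim\frac\alpha{\sqrt{md}}+e^{-m/256}\lesssim\frac\alpha{\sqrt{md}}.$$
The last step uses $m>C_0L$, $\alpha\gtrsim\varepsilon/L$ and $d\le1$.

*(v) Passage to the grid.* For $|s|\le1$,
$$G(s)^2\le\sum_j\mathbb E\min(4,Y_j^2)\le2\sum_jv_j\le64.$$
Hence $G(s)^2\le2G(t)^2+128$ whenever $|s-t|\le1$, and so $e^{-G(t)^2/8}\lesssim e^{-G(s)^2/16}$. Since $\eta\le1$, we may average this over $s\in[t-\eta,t]$ and then over $t\in\mathcal T$. Now (iv) completes the proof. $\square$

### 5.3 Replacing the tails by Poisson jumps

Put
$$M=\lceil1/(\varepsilon m)\rceil,\qquad\text{so that}\qquad mM\le m+1/\varepsilon.$$
The *bulk* $B_j$ is the window of radius $M$. Let $p_j=\Pr(Y_j\notin B_j)$.

Outside the bulk, $|Y_j-s_j|\ge r$, where $r=M/T\ge1/(m\eta)$. By (8) and Markov's inequality,
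$$p_j\le2\Pr(|Y_j-Y_j'|\ge r)\le4\Pr(|Y_j|\ge r/2)\le\frac{4v_j}{\theta(r/2)}\lesssim\eta+m\eta^2.\tag{9}$$

Suppose first that some $p_j>1/2$. Then (9) gives $\eta\sqrt m\gtrsim1$, and $d_j\ge p_j$ gives $d\gtrsim1$. Since $|\Phi|\le e^{-G^2/2}$, Lemma 6 yields $\|\Phi\|_T\lesssim m^{-1/2}\lesssim\eta$. In this case we approximate $\Phi$ by zero.

From now on, assume that all $p_j\le1/2$. Then each bulk contains the corresponding core, so $c_j\in I_j\subseteq B_j$. Define
$$\beta_j(t)=\mathbb E\big[1-e^{it(Y_j-c_j)};Y_j\in B_j\big],\qquad\zeta_j(t)=\mathbb E\big[1-e^{it(Y_j-c_j)};Y_j\notin B_j\big].$$
Then $\varphi_j=e^{itc_j}(1-\beta_j-\zeta_j)$ and $\operatorname{Re}\zeta_j\ge0$.

Let $Y_j^\circ$ equal $Y_j$ when $Y_j\in B_j$, and $c_j$ otherwise. It is supported in $B_j$, and its characteristic function is $b_j=e^{itc_j}(1-\beta_j)$. Our approximations are
$$\psi_j=b_je^{-\zeta_j},\qquad\Psi=\prod_{j\in\mathcal C}\psi_j=\Big(\prod_{j\in\mathcal C}b_j\Big)\exp\Big(-\sum_{j\in\mathcal C}\zeta_j\Big).$$
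Lemma 5(b) evaluates the product of the $b_j$, and Lemma 5(a) evaluates the sum of the $\zeta_j$. If the lists in the class have total length $N_{\mathcal C}$, this takes time $\tilde O(N_{\mathcal C}+1/\varepsilon)$.

**Lemma 7.** For $j\in\mathcal C$ and $0\le t\le T$,
$$|\psi_j|\le e^{-\rho_j^2/4},\qquad|\psi_j-\varphi_j|\lesssim\frac{\eta\sqrt d}\alpha\,\rho_j\,(1+\sqrt m\,\rho_j).$$

*Proof.* Write
$$e^{itY_j}=e^{itY_j^\circ}+(e^{itY_j}-e^{itc_j})\mathbf 1_{Y_j\notin B_j}.$$
The first term has variance $1-|b_j|^2$, and the second has second absolute moment $2\operatorname{Re}\zeta_j$. Thus $\rho_j^2\le2(1-|b_j|^2)+4\operatorname{Re}\zeta_j$, and
$$|\psi_j|\le\exp\big(-\tfrac12(1-|b_j|^2)-\operatorname{Re}\zeta_j\big)\le e^{-\rho_j^2/4}.$$

For the second assertion, start from the identity
$$e^{-itc_j}(\psi_j-\varphi_j)=(1-\beta_j)(e^{-\zeta_j}-1+\zeta_j)+\beta_j\zeta_j.$$
Since $|1-\beta_j|\le1$, inequality (5) gives
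$$|\psi_j-\varphi_j|\le|\zeta_j|\,(|\beta_j|+|\zeta_j|).\tag{10}$$

We first compare $e^{itc_j}$ with $\varphi_j$. Let $W$ have the law of $Y_j$ conditioned on $I_j$. Then
$$\operatorname{Var}e^{itW}\le\mathbb E|e^{itW}-\varphi_j|^2\le\rho_j^2/\alpha_j.$$
We have $|t(W-W')|\le1$, and $1-\cos y\ge y^2/3$ on $[-1,1]$. Hence
$$t^2\operatorname{Var}W\le\tfrac32\operatorname{Var}e^{itW}\le\tfrac32\rho_j^2/\alpha_j.\tag{11}$$
Since $\mathbb EW=c_j$, the triangle inequality in $L^2$ gives
$$|\varphi_j-e^{itc_j}|\le\big(\mathbb E|\varphi_j-e^{itW}|^2\big)^{1/2}+t\sqrt{\operatorname{Var}W}\lesssim\rho_j/\sqrt\alpha.$$
Consequently,
$$u_j:=\mathbb E|e^{itY_j}-e^{itc_j}|^2=\rho_j^2+|\varphi_j-e^{itc_j}|^2\lesssim\rho_j^2/\alpha.\tag{12}$$

The cell containing $s_j$ belongs to the core, so its probability is at most $\alpha_j$. The definition of $d_j$ therefore gives
$$1-\alpha_j\le\Pr\big(|Y_j-s_j|\ge\tfrac1{2T}\big)\le4d_j,\qquad\rho_j^2\le\mathbb E|e^{itY_j}-e^{its_j}|^2\le4d_j.\tag{13}$$

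We can now bound both factors in (10). On $I_j$, the linear term in the expansion of $1-e^{it(Y_j-c_j)}$ has mean zero. Outside $I_j$, we apply Cauchy–Schwarz. By (11)–(13),
$$|\beta_j|+|\zeta_j|\le\tfrac12\alpha_jt^2\operatorname{Var}W+\sqrt{(1-\alpha_j)u_j}\lesssim\rho_j^2+\rho_j\sqrt{d/\alpha}\lesssim\rho_j\sqrt{d/\alpha}.$$

Also $|\zeta_j|\le\min(2p_j,\sqrt{p_ju_j})$. If $m\eta\le1$, then (9) gives $p_j\lesssim\eta$, and we use the first bound. Otherwise $p_j\lesssim m\eta^2$, and we use the second bound with (12). In both cases,
$$|\zeta_j|\lesssim\eta\,(1+\sqrt m\,\rho_j)/\sqrt\alpha.$$
Substituting the last two displayed bounds into (10) proves the lemma. $\square$

Both $|\varphi_j|$ and $|\psi_j|$ are at most $e^{-\rho_j^2/4}$, and $\rho_j\le1$. Telescoping and using $\sum_j\rho_j\le\sqrt m\,G$, we obtain
$$|\Phi-\Psi|\le e^{(1-G^2)/4}\sum_{j\in\mathcal C}|\varphi_j-\psi_j|\lesssim\frac{\eta\sqrt{md}}\alpha\,(G+G^2)\,e^{-G^2/4}\lesssim\frac{\eta\sqrt{md}}\alpha\,e^{-G^2/8}.$$
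Lemma 6 cancels the factor $\sqrt{md}/\alpha$, giving
$$\|\Phi-\Psi\|_T\lesssim\eta.$$

### 5.4 Proof of Theorems 3 and 1

For every class we have a function of modulus at most 1 that is within $O(\eta)$ of $\Phi$ in $\|\cdot\|_T$. This function is $\Phi$ itself, zero, or $\Psi$. We can evaluate it on $\mathcal T$, with pointwise error $O(\varepsilon^3)$, in time $\tilde O(N_{\mathcal C}+1/\varepsilon)$.

Multiply these $O(L^3)$ functions together and by $e^{it\mu-Z(t)}$, evaluating $Z$ with Lemma 5(a). By telescoping, (6) and $\varepsilon^3\le\eta$, the result $\hat\varphi$ satisfies $\|\varphi-\hat\varphi\|_T\lesssim L^3\eta$. The time is $\tilde O(N+1/\varepsilon)$, so the Task is solved.

Each of the $3L$ blocks contributes error $O(L^3\eta/T)=O(L^3\varepsilon)$. We therefore obtain $F$ to error $O(L^4\varepsilon)$ in total time $O(qn)+\tilde O(N+1/\varepsilon)$. By (4), this is the bound (1). This proves Theorem 3, and hence Theorem 1. $\square$

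*Remark.* The same proof works for $f(y)=|y|$, with denominator $t^2$ in (7). So $\mathbb E|S|$ can also be approximated to relative error $\varepsilon$ in time (1).

## 6. Proof of Theorem 2

Use the notation of (2). We have $A=H(0)$, and the excluded case $P=Q$ is recognised by $A=1$. Put
$$g(t)=A-\operatorname{Re}H(t)=\sum_\omega w\,(1-\cos tx)\in[0,2].$$
Then
$$\Delta=1-A+\frac2\pi\int_0^\infty\frac{g(t)}{1+t^2}\,dt.$$

For an integer $J\ge2$, let $r_k=(1+1/J)^k$ and $t_k=r_k-1$. The interval $[t_k,t_{k+1}]$ has weight
$$\lambda_k=\frac2\pi\int_{t_k}^{t_{k+1}}\frac{dt}{1+t^2}\lesssim\frac1{Jr_k}.$$
The oscillation of $1-\cos tx$ on this interval is $O(\min\{1,\,|x|r_k/J,\,x^2r_k^2/J\})$.

Let $e_k$ be $\lambda_k$ times the oscillation of $g$ on the interval. By (2), $e_k\lesssim\Delta/J^2$. Each dyadic range contains $O(J)$ of the $r_k$, so
$$\sum_ke_k\lesssim\sum_\omega w\sum_{r=1,2,4,\dots}\min\Big\{\frac1r,\frac{|x|}J,\frac{x^2r}J\Big\}\lesssim\frac{\log J}J\sum_\omega w|x|\le\frac{\Delta\log J}J.$$
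For the middle inequality, split the inner sum at $r=1/|x|$ and $r=J/|x|$.

Choose a point $\tau_k$ in each interval, and let
$$D_k=1-A+\sum_{l<k}\lambda_lg(\tau_l).$$
Let $D_k^*$ be the corresponding quantity with the exact integral over $[0,t_k]$. We ensure that
$$|D_k-D_k^*|\le\varepsilon\Delta/4\quad\text{for all }k\tag{14}$$
in one of two ways.

- *Deterministically.* Take $\tau_k=t_k$, and let $J$ be a large multiple of $\varepsilon^{-1}\log\frac1\varepsilon$.
- *Randomly.* Draw the $\tau_k$ independently, with density proportional to $1/(1+t^2)$ on their intervals. The errors have mean zero and total variance at most $\sum_ke_k^2\lesssim\Delta^2J^{-3}\log J$. If $J$ is a large multiple of $\varepsilon^{-2/3}\log^{1/3}\frac1\varepsilon$, Kolmogorov's maximal inequality gives (14) with probability at least $3/4$.

Stop at the first $k$ with $t_kD_k\ge8/\varepsilon$, and output $D_k$. Assume (14). Since $0\le\Delta-D_k^*\le2/t_k$, the error is at most $\varepsilon\Delta/4+\varepsilon D_k/4\le\varepsilon\Delta$.

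Once $t_k\ge16/(\varepsilon\Delta)$, we have $D_k\ge\Delta/2$, so the stopping condition holds. The algorithm therefore makes $O(J\Lambda)$ evaluations. $\square$

## 7. Using arithmetic operations only

**Proposition 8.** Suppose that the only operations on reals are $+,-,\times,\div$ and comparisons, and that integer indices have logarithmic length. Then the guarantee of Theorem 1 can be achieved deterministically in time $(qn+1/\varepsilon)\log^{O(1)}(n/\varepsilon)$.

*Proof.* Let $\Delta_0=\max_jd_{\rm TV}(P_j,Q_j)$, so that $\Delta_0\le\Delta\le n\Delta_0$. We may assume that $\Delta_0>0$ and that $\varepsilon$ is small. Put $\tau=(\varepsilon/n)^2$. We treat each use of a non-arithmetic operation.

*Section 2.* If $P_j(c)/Q_j(c)\notin[\tau,1/\tau]$, split $c$ into two symbols, one carrying only its $P_j$-mass and the other only its $Q_j$-mass. This changes $\Delta=1-\sum\min(P,Q)$ by at most $\min(P_j(c),Q_j(c))\le2\tau|P_j(c)-Q_j(c)|$. The total change is $O(n\tau\Delta_0)$.

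All ratios on the common supports now lie in $[\tau,1/\tau]$. Range reduction and power series give their square roots and logarithms, to relative error $\tau$, in $\log^{O(1)}(1/\tau)$ operations each. We then obtain both $A$ and $1-A$ to relative error $O(n\tau)$, using
$$1-A_j=\frac12\sum_c\frac{(P_j(c)-Q_j(c))^2}{P_j(c)+Q_j(c)+2\sqrt{P_j(c)Q_j(c)}},\qquad1-A=\sum_j(1-A_j)\prod_{k<j}A_k,$$
where terms $0/0$ are omitted.

The atoms and probabilities of $X_j$ have relative error $O(\tau)$. The computed variable can therefore be coupled to $X_j$ with expected distance $O(\tau\mathbb E|X_j|)$. By (2) applied to $P_j,Q_j$, this is $O(\tau\Delta_0/A)$. Altogether these changes affect the answer, and $A\,\mathbb E|S|$, by $O(n\tau\Delta)$.

*Section 3.* Instead of solving for $K$, let $\sigma$ be the first number $2^k\Delta_0/A$, $k\ge0$, for which $|\mu|\le1$ and $\sum_j\mathbb E\theta(Y_j)\le1$. Here we use the computed value of $A$. Lemma 4 gives $\sigma\lesssim\Delta/A$. Thus there are $O(\log(2n))$ trials, and the final error $O(L^4\varepsilon\sigma A)$ is $O(L^4\varepsilon\Delta)$.

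The correction in Step 2 is a sum of nonnegative terms with total at most 1. So it suffices to evaluate $f$ to relative error $\varepsilon$, using $1/\sigma$ if $\sigma|y|>L$ and a power series otherwise. Grid and cell indices are found by binary search. The classes and case distinctions of Section 5 then use only arithmetic.

*Sections 4 and 5.* With sums and products arranged in balanced trees, the remaining computation is a circuit of depth $L^{O(1)}$. Its gates are additions, multiplications and exponentials. Its inputs are arithmetically computed numbers, values of $\kappa$, and roots of unity.

All exact intermediate values have modulus $\varepsilon^{-O(1)}$. In the product tree, this holds because every partial product has modulus at most 2 on the unit circle. Every exponential gate has an argument of real part at most 1. Each gate therefore amplifies small errors by at most $\varepsilon^{-O(1)}$, and the whole circuit by at most $\exp(L^{O(1)})$.

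It follows that $L^{O(1)}$ bits of accuracy suffice for each input and each exponential. Range reduction and power series provide this accuracy in $L^{O(1)}$ arithmetic operations. Decreasing $\varepsilon$ by a polylogarithmic factor completes the proof. $\square$

## References

1. K. Anand, A. Benford, H. Guo. Linear time approximation of the TV distance between product distributions. arXiv:2607.27088, 2026.
2. A. Avital, A. Kontorovich, R. Vershynin, G. Zou. Total variation distance between product distributions: an analytic proxy. arXiv:2609.21049, 2026.
3. A. Bhattacharyya, S. Gayen, K. S. Meel, D. Myrisiotis, A. Pavan, N. V. Vinodchandran. On approximating total variation distance. IJCAI 2023.
4. A. Bhattacharyya, S. Gayen, K. S. Meel, D. Myrisiotis, A. Pavan, N. V. Vinodchandran. Total variation distance meets probabilistic inference. ICML 2024.
5. A. Dutt, V. Rokhlin. Fast Fourier transforms for nonequispaced data. *SIAM J. Sci. Comput.* 14, 1993.
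6. W. Feng, H. Guo, M. Jerrum, J. Wang. A simple polynomial-time approximation algorithm for the total variation distance between two product distributions. *TheoretiCS* 2, 2023.
7. W. Feng, L. Liu, T. Liu. On deterministically approximating total variation distance. SODA 2024.
8. B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi. Faster privacy accounting via evolving discretization. arXiv:2207.04381, 2022.
9. G. Halász. Estimates for the concentration function of combinatorial number theory and probability. *Period. Math. Hungar.* 8, 1977.
10. H. Kesten. A sharper form of the Doeblin–Lévy–Kolmogorov–Rogozin inequality for concentration functions. *Math. Scand.* 25, 1969.
11. M. J. Klass. Precision bounds for the relative error in the approximation of $E|S_n|$ and extensions. *Ann. Probab.* 8, 1980.
12. A. Koskela, J. Jälkö, A. Honkela. Computing tight differential privacy guarantees using FFT. arXiv:1906.03049, 2019.
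13. L. Le Cam. On the distribution of sums of independent random variables. In *Bernoulli, Bayes, Laplace Anniversary Volume*, Springer, 1965.
14. Z. Li, M. Yang. Deterministic approximation of the total variation distance between spin systems. arXiv:2610.11812, 2026.
15. L. Qian. On the regularized Whittaker–Kotel'nikov–Shannon sampling formula. *Proc. Amer. Math. Soc.* 131, 2003.
16. A. Vedaldi, A. Zisserman. Efficient additive kernels via explicit feature maps. *IEEE Trans. Pattern Anal. Mach. Intell.* 34, 2012.
17. Y. Zhu, J. Dong, Y.-X. Wang. Optimal accounting of differential privacy via characteristic function. arXiv:2106.08567, 2021.
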